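\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\E}{\mathcal E}
\newcommand{\ED}{\mathcal E^D}
\newcommand{\ball}{\mathcal B}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\wA}{\widetilde A}
\newcommand{\wB}{\widetilde B}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A short proof of the trace-free Korn inequalities in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breit, Cianchi and Diening determined the pairs of Young functions $A$, $B$ for which the $L^A$ norm of the trace-free symmetric gradient controls the $L^B$ norm of the full gradient. We give a short proof of their characterization, in norm and in integral form, both for zero boundary values and for arbitrary fields on domains with the cone property. Sufficiency follows from Taylor's formula and the $L^p$ theory of convolution operators. Necessity follows from two explicit families of Lipschitz fields.
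\end{abstract}

\subjclass[2020]{46E35, 46E30}
\keywords{Korn inequality, Orlicz spaces, trace-free symmetric gradient, cone property, singular integrals}

\maketitle

\section{Introduction}

In elasticity and fluid mechanics, energy estimates for a vector field $\bu$ usually bound only its symmetric gradient $\E\bu$. For compressible fluids, and in the constraint equations of general relativity, they may bound only the trace-free part $\ED\bu$ of $\E\bu$. Korn inequalities recover the whole gradient from such information. If $\Omega\subset\rn$ is bounded and open, $n\ge3$ and $1<p<\infty$, then
\begin{equation}\label{Lp}
\int_\Omega|\nabla\bu|^p\,dx\le C\int_\Omega|\ED\bu|^p\,dx
\end{equation}
for fields vanishing on $\partial\Omega$. On regular domains the boundary condition can be dropped, provided that an element of the kernel $\Sigma$ of $\ED$ is subtracted from $\bu$; see \cite{Re,Da}.

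Inequality \eqref{Lp} is false for $p=1$ \cite{Or,CFM}, and so is its analogue for $p=\infty$ \cite{LM}, even with $\E$ in place of $\ED$. The power $t^p$ can be replaced with a Young function exactly when that function satisfies the $\Delta_2$ and $\nabla_2$ conditions near infinity \cite{DRS,Fu,BS,BD}. Outside this class one has to allow different Young functions on the two sides. Cianchi \cite{Ci} found sufficient conditions on the pair in the case of $\E$. Breit, Cianchi and Diening \cite{BCD} proved that the same conditions are necessary and sufficient, both for $\E$ and for $\ED$. Later work treats more general operators, on John domains under the $\Delta_2$ and $\nabla_2$ conditions \cite{DG}, and with two Young functions \cite{EL}. We know of no other proof of the full characterization.

This paper gives a shorter proof of the two main theorems of \cite{BCD}. Apart from standard real and functional analysis, its only input is the Calder\'on--Zygmund theorem for convolutions.

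In \cite{BCD}, sufficiency starts from Reshetnyak's representation formula on starshaped domains. Differentiating it produces singular integrals that are not convolutions. These are handled by a rearrangement estimate from \cite{BC} and by the characterization of two Hardy inequalities from \cite{Ci}. The starshaped pieces are then glued together by means of projections onto $\Sigma$, and a further argument passes from norms to integrals. We use instead a convolution formula, valid on each of finitely many open sets that cover $\Omega$ by the very definition of the cone property. The $L^p$ bounds for its kernel, applied to functions dominated by characteristic functions, give one bilinear estimate that involves no Young function. Young's inequality turns this estimate directly into the integral form of the theorems.

Necessity is proved in \cite{BCD} by means of the converse part of a Hardy inequality, a sequence of laminates, and a lemma from \cite{CFM} that approximates laminates by gradients. We reduce at once to an integral inequality by scaling, and insert two explicit Lipschitz fields. The one that replaces the laminates is a finite sum of distance functions. It works in every dimension and requires no passage to the limit.

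Several of the ideas are borrowed. Representation by convolution kernels supported in a cone goes back to Calder\'on \cite{Ca} and Smith \cite{Sm}. Deriving endpoint information from the growth of $L^p$ norms is the extrapolation method of Yano \cite{Ya}, developed in \cite{JM}, and our bilinear form is that of the Calder\'on operator \cite{BeS}. The Hardy inequality inside Lemma \ref{young} is known \cite{Ci99,Ci}, and we include its proof. The rotating field in Section \ref{nec} is the one used in \cite{BCD}. The field of Lemma \ref{field} is a concrete form of the lamination idea of Conti, Faraco and Maggi \cite{CFM}, for which see also \cite{FG,Co}. Its gradient follows the classical double-or-nothing martingale; the link between martingales and laminates is studied by Cassese \cite{Cas}.

\section{Function spaces}

A Young function is a convex, left-continuous function $A:[0,\infty)\to[0,\infty]$ with $A(0)=0$ which is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. Its conjugate $\wA(t)=\sup_{s\ge0}\{st-A(s)\}$ is a Young function whose conjugate is $A$, and Young's inequality $st\le A(s)+\wA(t)$ holds. Since $A(t)/t$ is non-decreasing,
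\begin{equation}\label{convex}
\lambda A(t)\le A(\lambda t)\quad(\lambda\ge1),\qquad A(s)+A(t)\le A(s+t).
\end{equation}
If $G$ has finite measure and $0\le v\in L^1(G)$, then
\begin{equation}\label{dual}
\int_GA(v)\,dx=\sup_g\int_G\big(vg-\wA(g)\big)\,dx,
\end{equation}
where $g$ runs over the nonnegative measurable functions with $g$ and $\wA(g)$ bounded. To see this, list the nonnegative rationals at which $\wA$ is finite as $q_1=0,q_2,\dots$. Let $g(x)$ maximize $qv(x)-\wA(q)$ among $q_1,\dots,q_k$, and use monotone convergence as $k\to\infty$.

Let $\Omega\subset\rn$ be open. The Orlicz space $L^A(\Omega)$ is defined by the norm
\[
\|f\|_{L^A(\Omega)}=\inf\Big\{\lambda>0:\int_\Omega A(|f|/\lambda)\,dx\le1\Big\}.
\]
Thus $\|f\|_{L^A(\Omega)}\le1$ if and only if $\int_\Omega A(|f|)\,dx\le1$. If $\Omega$ is bounded, then $L^\infty(\Omega)\subset L^A(\Omega)\subset L^1(\Omega)$. Vectors and matrices carry the Euclidean norm, and target spaces are omitted from the notation.

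For $\bu:\Omega\to\rn$ set, in the sense of distributions,
\[
\E\bu=\tfrac12\big(\nabla\bu+(\nabla\bu)^T\big),\qquad \ED\bu=\E\bu-\tfrac1n(\Div\bu)I .
\]
These are orthogonal projections of $\nabla\bu$, so $|\ED\bu|\le|\E\bu|\le|\nabla\bu|$ for weakly differentiable $\bu$. The spaces $W^{1,A}(\Omega)$ and $E^{D,A}(\Omega)$ consist of the fields $\bu\in L^A(\Omega)$ with $\nabla\bu\in L^A(\Omega)$ and with $\ED\bu\in L^A(\Omega)$, respectively. Their subspaces $W^{1,A}_0(\Omega)$ and $E^{D,A}_0(\Omega)$ consist of the fields whose extension by zero is, respectively, weakly differentiable in $\rn$ and an element of $E^{D,A}(\rn)$.

For $n\ge3$ and connected $\Omega$, the kernel of $\ED$ is denoted by $\Sigma$. All we need to know is that its elements are polynomials of degree at most two, which follows from Lemma \ref{third}. The set $\Omega$ has the cone property if each of its points is the vertex of a cone contained in $\Omega$ and congruent to a fixed finite circular cone.

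Now let $\Omega$ be bounded and $L=|\Omega|$. For $f\in L^1(\Omega)$, let $f^*$ be the decreasing rearrangement of $|f|$ on $(0,L)$, and let $f^{**}(r)=\frac1r\int_0^rf^*(s)\,ds$. Define
\begin{equation}\label{Lambda}
\Lambda(f,g)=\int_0^L\!\!\int_0^L\frac{f^*(r)\,g^*(s)}{\max\{r,s\}}\,dr\,ds=\int_0^L\big(f^{**}g^*+f^*g^{**}\big)\,dr .
\end{equation}
The first expression and the layer-cake formula give
\begin{gather}
\|f\|_{L^1(\Omega)}\|g\|_{L^1(\Omega)}\le L\,\Lambda(f,g),\label{L1L1}\\
\Lambda(f,g)=\int_0^\infty\!\!\int_0^\infty\Lambda\big(\chi_{\{|f|>\sigma\}},\chi_{\{|g|>\tau\}}\big)\,d\sigma\,d\tau.\label{cake}
\end{gather}
The second gives, for sets $E,F\subset\Omega$ of positive measure,
\begin{equation}\label{sets}
\Lambda(\chi_E,\chi_F)=\min\{|E|,|F|\}\Big(2+\Big|\log\frac{|F|}{|E|}\Big|\Big).
\end{equation}

\section{Main results}

The relevant conditions on two Young functions $A$ and $B$ are that, for some $c>0$ and $t_0\ge0$,
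\begin{subequations}\label{bal}
\begin{align}
t\int_{t_0}^t\frac{B(s)}{s^2}\,ds&\le A(ct)\qquad\text{for }t\ge t_0,\label{balA}\\
t\int_{t_0}^t\frac{\wA(s)}{s^2}\,ds&\le \wB(ct)\qquad\text{for }t\ge t_0.\label{balB}
\end{align}
\end{subequations}
The two statements below are Theorems 3.1 and 3.3 of \cite{BCD}.

\begin{theorem}[Zero boundary values]\label{main0}
Let $\Omega\subset\rn$, $n\ge3$, be a nonempty bounded open set. For Young functions $A$ and $B$, the following are equivalent.
\begin{itemize}
\item[(i)] Conditions \eqref{bal} hold.
\item[(ii)] $E^{D,A}_0(\Omega)\subset W^{1,B}_0(\Omega)$, and for some $C$ all $\bu\in E^{D,A}_0(\Omega)$ satisfy
\[
\|\nabla\bu\|_{L^B(\Omega)}\le C\|\ED\bu\|_{L^A(\Omega)}.
\]
\item[(iii)] $E^{D,A}_0(\Omega)\subset W^{1,B}_0(\Omega)$, and for some $C$, $C_1$ all $\bu\in E^{D,A}_0(\Omega)$ satisfy
\[
\int_\Omega B(|\nabla\bu|)\,dx\le C_1+\int_\Omega A(C|\ED\bu|)\,dx.
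\]
\end{itemize}
\end{theorem}

\begin{theorem}[Arbitrary boundary values]\label{main}
Let $\Omega\subset\rn$, $n\ge3$, be a nonempty bounded connected open set with the cone property. For Young functions $A$ and $B$, the following are equivalent.
\begin{itemize}
\item[(i)] Conditions \eqref{bal} hold.
\item[(ii)] $E^{D,A}(\Omega)\subset W^{1,B}(\Omega)$, and for some $C$ all $\bu\in E^{D,A}(\Omega)$ satisfy
\[
\inf_{\bw\in\Sigma}\|\nabla\bu-\nabla\bw\|_{L^B(\Omega)}\le C\|\ED\bu\|_{L^A(\Omega)}.
\]
\item[(iii)] $E^{D,A}(\Omega)\subset W^{1,B}(\Omega)$, and for some $C$, $C_1$ all $\bu\in E^{D,A}(\Omega)$ satisfy
\[
\inf_{\bw\in\Sigma}\int_\Omega B(|\nabla\bu-\nabla\bw|)\,dx\le C_1+\int_\Omega A(C|\ED\bu|)\,dx.
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{zero}
If \eqref{bal} holds with $t_0=0$, one can take $C_1=0$ in both theorems. Conversely, if Theorem \ref{main0}(iii) holds with $C_1=0$, then \eqref{bal} holds with $t_0=0$. These complements, also stated in \cite{BCD}, are proved in Section \ref{proofs}.
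\end{remark}

\begin{remark}
The restriction $n\ge3$ and the form of $\ED$ matter only in Lemma \ref{third}. For $\E$, that lemma follows from \eqref{second} whenever $n\ge2$. Hence our proof also gives both theorems for $\E$ and $n\ge2$, with the rigid motions in place of $\Sigma$. This is \cite[Theorem 3.12]{BCD}, whose sufficiency part is due to \cite{Ci}.
\end{remark}

\section{A convolution formula and trace-free Korn inequalities}\label{suf}

The sufficiency of \eqref{bal} in both theorems comes from the following result.

\begin{theorem}\label{suff}
Let $\Omega$ be as in Theorem \ref{main}, and assume \eqref{bal}. Then $E^{D,A}(\Omega)\subset W^{1,B}(\Omega)$. Moreover, the number $C_1=|\Omega|\big(B(t_0)+\wA(t_0)\big)$ is finite, and there is $C=C(\Omega,c)$ such that for each $\bu\in E^{D,A}(\Omega)$ some $\bw\in\Sigma$ satisfies
\begin{equation}\label{modular}
\int_\Omega B(|\nabla\bu-\nabla\bw|)\,dx\le C_1+\int_\Omega A(C|\ED\bu|)\,dx .
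\end{equation}
For fields vanishing in a given ball $\ball\subset\Omega$ one can take $\bw=0$, with $C$ depending also on $\ball$.
\end{theorem}

The proof is given at the end of the section. Lemmas \ref{third}--\ref{poincare} represent $\bu$ in terms of $\ED\bu$. Lemma \ref{sing} estimates the gradient of the resulting integral by $\Lambda$, and Lemma \ref{young} estimates $\Lambda$ under conditions \eqref{bal}. In convolutions, functions on $\Omega$ are extended by zero, and we write $\Psi_t(x)=t^{-n}\Psi(x/t)$.

We begin with a classical algebraic fact.

\begin{lemma}\label{third}
If $n\ge3$, each third derivative of $\bu$ is a linear combination, with constant coefficients, of second derivatives of the entries of $\ED\bu$.
\end{lemma}

\begin{proof}
Write $\E\bu=f+\sigma I$, where $f=\ED\bu$ and $\sigma=\frac1n\Div\bu$. Since
\begin{equation}\label{second}
\partial_j\partial_ku_i=\partial_k(\E\bu)_{ij}+\partial_j(\E\bu)_{ik}-\partial_i(\E\bu)_{jk},
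\end{equation}
it suffices to express $\nabla^2\sigma$ through $\nabla^2f$. From $2\Div\E\bu=\Delta\bu+\nabla\Div\bu$ we get $2\E(\Div\E\bu)=\Delta\E\bu+n\nabla^2\sigma$, that is,
\[
(n-2)\nabla^2\sigma+(\Delta\sigma)I=2\E(\Div f)-\Delta f .
\]
Taking the trace gives $(n-1)\Delta\sigma=\Div\Div f$. Substitute this back and divide by $n-2$.
\end{proof}

For an open ball $U\subset\rn$, consider the open set
\[
\Omega_U=\{x\in\Omega:\ x-ty\in\Omega\ \text{ for all }y\in\overline U,\ 0\le t\le1\}.
\]

\begin{lemma}\label{repr}
Let $n\ge3$. There are $\theta\in C_c^\infty(U)$ and $\Psi\in C_c^\infty(U)$, the latter with values in the linear maps from $\R^{n\times n}$ to $\rn$, such that
\begin{equation}\label{formula}
\bu=\theta*\bu+\int_0^1\Psi_t*\ED\bu\,dt\qquad\text{a.e. in }\Omega_U
\end{equation}
whenever $\bu$ and $\ED\bu$ belong to $L^1(\Omega)$.
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(U)$ with integral one. Suppose first that $\bu\in C^\infty(\rn)$. Fix $x$ and put $G(t)=\int\bu(x-ty)\eta(y)\,dy$. Taylor's formula at $t=1$ reads
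\[
\bu(x)=G(0)=G(1)-G'(1)+\tfrac12G''(1)-\tfrac12\int_0^1t^2G'''(t)\,dt,
\]
and $G^{(k)}(t)$ is a linear combination of the integrals
\[
\int(\partial^\alpha\bu)(x-ty)\,y^\alpha\eta(y)\,dy,\qquad|\alpha|=k.
\]
Integrating by parts, we find that the first three terms add up to $\theta*\bu(x)$, where $\theta$ is a combination of derivatives of the functions $y^\alpha\eta$. In $G'''$ we use Lemma \ref{third} to replace the third derivatives of $\bu$ with second derivatives of $f=\ED\bu$. For $|\beta|=2$ one has $t^2(\partial^\beta f)(x-ty)=\partial_y^\beta[f(x-ty)]$. Two integrations by parts therefore give
\[
-\tfrac12t^2G'''(t)=\int\Psi(y)f(x-ty)\,dy=\Psi_t*f(x),
\]
with $\Psi\in C_c^\infty(U)$ independent of $\bu$, $x$ and $t$.

In general, apply this to mollifications of $\bu$. The kernels $\theta$ and $\int_0^1\Psi_t\,dt$ are integrable and supported in $\Gamma=\{ty:y\in\overline U,\,0\le t\le1\}$. If $S\subset\Omega_U$ is compact, then $S-\Gamma$ is a compact subset of $\Omega$. The identity thus passes to the limit in $L^1(S)$.
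\end{proof}

\begin{lemma}\label{poincare}
Let $\Omega$ be as in Theorem \ref{main}. Then $\Omega$ is the union of finitely many sets $\Omega_j=\Omega_{U_j}$. There is $C=C(\Omega)$ such that, whenever $\bu,\ED\bu\in L^1(\Omega)$, some $\bw\in\Sigma$ satisfies
\begin{equation}\label{poinc}
\|\bu-\bw\|_{L^1(\Omega)}\le C\|\ED\bu\|_{L^1(\Omega)}.
\end{equation}
For fields vanishing in a given ball $\ball\subset\Omega$ one can take $\bw=0$, with $C=C(\Omega,\ball)$.
\end{lemma}

\begin{proof}
By the cone property, there are $\delta,R>0$ such that each $x\in\Omega$ lies in $\Omega_V$ for some ball $V$ of radius $2\delta$ with centre in $\{|z|\le R\}$. Cover $\{|z|\le R\}$ by finitely many balls $U_j$ of radius $\delta$. Each such $V$ contains some $U_j$, and then $\Omega_V\subset\Omega_{U_j}$. This proves the first claim. Let $\theta^j,\Psi^j$ be the kernels of Lemma \ref{repr} for $U_j$.

If \eqref{poinc} fails for every $C$, there are fields $\bu_k$ with
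\[
\|\bu_k\|_{L^1(\Omega)}=\min_{\bw\in\Sigma}\|\bu_k-\bw\|_{L^1(\Omega)}=1,\qquad\|\ED\bu_k\|_{L^1(\Omega)}\to0 .
\]
By \eqref{formula}, $\bu_k-\theta^j*\bu_k\to0$ in $L^1(\Omega_j)$. The functions $\theta^j*\bu_k$ are bounded in $C^1(\rn)$, so along a subsequence they converge uniformly on $\overline\Omega$ for every $j$. Hence $\bu_k$ converges in $L^1(\Omega)$ along that subsequence. The limit is annihilated by $\ED$ and has distance one from $\Sigma$, a contradiction.

If $\bu=0$ in $\ball$, then, since $\Sigma$ is a finite-dimensional space of polynomials,
\[
\|\bw\|_{L^1(\Omega)}\le C\|\bw\|_{L^1(\ball)}\le C\|\bu-\bw\|_{L^1(\Omega)}.
\]
The last claim follows from \eqref{poinc} and the triangle inequality.
\end{proof}

We use the Calder\'on--Zygmund theorem in the following form \cite[Theorem 5.3.3]{Gr}. If $K\in C_c^\infty(\rn)$ and the functions $|\widehat K(\xi)|$, $|x|^n|K(x)|$ and $|x|^{n+1}|\nabla K(x)|$ are bounded by $M$, then
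\begin{equation}\label{CZ}
\|K*f\|_{L^p(\rn)}\le C(n)M\max\{p,p'\}\|f\|_{L^p(\rn)}
\end{equation}
for $1<p<\infty$, where $p'=p/(p-1)$.

\begin{lemma}\label{sing}
Let $\Omega$ be bounded and open, and let $\Psi\in C_c^\infty(\rn)$. If $f\in L^1(\Omega)$ and $\Lambda(f,1)<\infty$, then $v=\int_0^1\Psi_t*f\,dt$ belongs to $W^{1,1}(\Omega)$, and
\begin{equation}\label{bilinear}
\int_\Omega|\nabla v|\,|g|\,dx\le C(\Psi)\,\Lambda(f,g)\qquad\text{for all }g\in L^\infty(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Arguing entry by entry, we may take $\Psi$ and $f$ to be scalar. The smooth functions $v_\varepsilon=\int_\varepsilon^1\Psi_t*f\,dt$ tend to $v$ in $L^1$, and
\[
\partial_kv_\varepsilon=K*f,\qquad K=\int_\varepsilon^1(\partial_k\Psi)_t\,\frac{dt}t .
\]
If $\Psi$ is supported in $\{|x|\le R\}$, then
\[
|\widehat K(\xi)|\le C\int_0^\infty\min\Big\{t|\xi|,\frac1{t|\xi|}\Big\}\frac{dt}t,\qquad
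|\nabla^iK(x)|\le C\int_{|x|/R}^\infty\frac{dt}{t^{n+i+1}}\quad(i=0,1).
\]
So \eqref{CZ} holds with $M$ independent of $\varepsilon$.

Let $E,F\subset\Omega$ have positive measure and let $|h|\le\chi_E$. Set $q=2+\big|\log(|F|/|E|)\big|$, and take $p'=q$ if $|E|\le|F|$ and $p=q$ otherwise. H\"older's inequality, \eqref{CZ} and \eqref{sets} give
\[
\int_F|K*h|\,dx\le Cq\,|E|^{1/p}|F|^{1/p'}\le Ce\,q\min\{|E|,|F|\}=Ce\,\Lambda(\chi_E,\chi_F).
\]
Now write $f=\int_0^\infty(\operatorname{sign}f)\chi_{\{|f|>\sigma\}}\,d\sigma$ and $|g|=\int_0^\infty\chi_{\{|g|>\tau\}}\,d\tau$. Integrating the last estimate in $\sigma$ and $\tau$ and using \eqref{cake}, we obtain \eqref{bilinear} for $v_\varepsilon$, uniformly in $\varepsilon$.

Since $\Lambda(f,1)<\infty$, dominated convergence in \eqref{Lambda} shows that $\Lambda(f,\chi_F)\to0$ as $|F|\to0$. Thus the family $\nabla v_\varepsilon$ is bounded in $L^1(\Omega)$ and equi-integrable. By the Dunford--Pettis theorem it converges weakly in $L^1(\Omega)$ along a sequence $\varepsilon\to0$. The limit is $\nabla v$, and \eqref{bilinear} follows by weak lower semicontinuity.
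\end{proof}

\begin{lemma}\label{young}
Let $\Omega$ be bounded and open, and assume \eqref{bal}. Then $C_1=|\Omega|\big(B(t_0)+\wA(t_0)\big)$ is finite and, with $\kappa=4c+1$,
\begin{equation}\label{Ybound}
\Lambda(f,g)\le C_1+\int_\Omega A(\kappa|f|)\,dx+\int_\Omega\wB(\kappa|g|)\,dx\qquad\text{for }f,g\in L^1(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
The two conditions in \eqref{bal} are exchanged when $(A,B)$ is replaced with $(\wB,\wA)$. If $B(t_0)=\infty$, then $\wB(t)\le t_0t$, and \eqref{balB} gives $\int_{t_0}^\infty\wA(s)s^{-2}\,ds<\infty$. This is impossible, as $\wA(s)/s$ is non-decreasing and eventually positive. So $B(t_0)<\infty$, and by symmetry $\wA(t_0)<\infty$.

For $s>0$ we have $f^{**}(r)\le s+\frac1r\int_{\{f^*>s\}}f^*$, whence
\[
|\{f^{**}>2s\}|\le\frac1s\int_{\{f^*>s\}}f^*\,dr .
\]
Also $B(\tau/2)\le\int_{\tau/2}^\tau B(s)\frac{ds}s$. We apply this with $\tau=f^{**}/2$ at the points where $f^{**}/4>t_0$. Fubini's theorem and \eqref{balA} then yield
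\begin{align*}
\int_0^LB(f^{**}/4)\,dr&\le LB(t_0)+\int_{t_0}^\infty\frac{B(s)}s\,|\{f^{**}>2s\}|\,ds\\
&\le LB(t_0)+\int_{\{f^*>t_0\}}f^*(r)\int_{t_0}^{f^*(r)}\frac{B(s)}{s^2}\,ds\,dr\\
&\le LB(t_0)+\int_0^LA(cf^*)\,dr .
\end{align*}
Replacing $f$ with $4f$, and using the symmetry again, we get
\begin{align*}
\int_0^LB(f^{**})\,dr&\le LB(t_0)+\int_0^LA(4cf^*)\,dr,\\
\int_0^L\wA(g^{**})\,dr&\le L\wA(t_0)+\int_0^L\wB(4cg^*)\,dr .
\end{align*}
By Young's inequality,
\[
f^{**}g^*+f^*g^{**}\le B(f^{**})+\wB(g^*)+A(f^*)+\wA(g^{**}).
\]
Integration over $(0,L)$, together with \eqref{convex} and equimeasurability, gives \eqref{Ybound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Let $\bu\in E^{D,A}(\Omega)$ and $f=\ED\bu$. Inequality \eqref{Ybound}, applied to a small multiple of $f$ and a small constant, shows that $\Lambda(f,1)<\infty$. Take $\bw$ from Lemma \ref{poincare}. By Lemma \ref{repr},
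\[
\bu-\bw=\theta^j*(\bu-\bw)+\bv_j\quad\text{in }\Omega_j,\qquad\text{where }\ \bv_j=\int_0^1\Psi^j_t*f\,dt .
\]
The first term is smooth, and $\bv_j\in W^{1,1}(\Omega)$ by Lemma \ref{sing}. Since the open sets $\Omega_j$ cover $\Omega$, the field $\bu$ is weakly differentiable, and by \eqref{poinc}
\[
|\nabla\bu-\nabla\bw|\le C\|f\|_{L^1(\Omega)}+\sum_j|\nabla\bv_j|\qquad\text{a.e. in }\Omega .
\]
For bounded $g\ge0$, it follows from \eqref{L1L1}, \eqref{bilinear} and \eqref{Ybound} that
\begin{align*}
\int_\Omega|\nabla\bu-\nabla\bw|\,g\,dx&\le C_0\Lambda(f,g)=\Lambda(C_0\kappa f,\,g/\kappa)\\
&\le C_1+\int_\Omega A(C_0\kappa^2|f|)\,dx+\int_\Omega\wB(g)\,dx .
\end{align*}
Here $C_0$ depends only on $\Omega$, and on $\ball$ in the case $\bw=0$. By \eqref{dual}, this is \eqref{modular}.

Applying \eqref{modular} to a small multiple of $\bu$, and noting that $\nabla\bw$ is bounded, we find $\nabla\bu\in L^B(\Omega)$. Finally, \eqref{balA} gives $B(t)\le2t\int_t^{2t}B(s)s^{-2}\,ds\le A(2ct)$ for $t\ge t_0$. Hence $\bu\in L^B(\Omega)$.
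\end{proof}

\section{Necessary conditions for Korn-type inequalities}\label{nec}

Conditions \eqref{bal} already follow from an inequality for the full symmetric gradient of Lipschitz fields.

\begin{theorem}\label{necessity}
Let $\ball$ be a ball in $\rn$, $n\ge2$, and let $A$, $B$ be Young functions. Suppose that
\begin{equation}\label{test}
\|\nabla\bu\|_{L^B(\ball)}\le C\|\E\bu\|_{L^A(\ball)}
\end{equation}
for all Lipschitz fields $\bu$ with compact support in $\ball$. Then \eqref{bal} holds with $t_0=1$.
\end{theorem}

For \eqref{balA} we need fields whose symmetric gradient is large only on a very small set, but whose gradient is large on sets of all intermediate sizes.

\begin{lemma}\label{field}
For $n\ge2$ and each integer $m\ge1$ there is a Lipschitz field $\bu:\rn\to\rn$, vanishing outside $(0,1)^n$, such that:
\begin{itemize}
\item[(a)] $|\nabla\bu|\le2^m$ a.e., and $|\E\bu|\le1$ outside a set of measure at most $2^{1-m}$;
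\item[(b)] there are disjoint sets $F_1,\dots,F_m$ with $|F_k|\ge2^{-k-1}$ and $|\nabla\bu|\ge2^k/3$ a.e.\ on $F_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(i_k,j_k)=(1,2)$ for odd $k$ and $(i_k,j_k)=(2,1)$ for even $k$. Starting from $E_0=(0,1)^n$, we define sets $E_0\supset E_1\supset\dots\supset E_m$, each a finite union of disjoint open boxes. Cut every box of $E_{k-1}$ into $N_k$ equal open slabs by hyperplanes orthogonal to the coordinate vector $\be_{j_k}$. Let $E_k$ be the union of the open lower halves of the slabs, with respect to $x_{j_k}$. Then $|E_k|=2^{-k}$.

Let $\psi_k(x)$ be the distance from $x$ to the complement of the union of the slabs. At a point of a slab whose distance from the lateral faces exceeds the thickness of the slab, $\psi_k$ is the distance to the nearer of the two faces orthogonal to $\be_{j_k}$. Hence
\[
\nabla\psi_k=(2\chi_{E_k}-\chi_{E_{k-1}})\,\be_{j_k}
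\]
outside a set $Z_k$ whose measure tends to zero as $N_k\to\infty$. At each step we choose $N_k$ so large that $|Z_k|\le2^{-m-1}/m$. Then $Z=\bigcup_kZ_k$ has measure at most $2^{-m-1}$. Set
\[
\bu=\sum_{k=1}^m2^{k-1}\psi_k\,\be_{i_k}.
\]
Each $\psi_k$ is $1$-Lipschitz, so $|\nabla\bu|\le2^m$. Outside $Z$,
\[
\nabla\bu=\sum_{k=1}^m\big(2^k\chi_{E_k}-2^{k-1}\chi_{E_{k-1}}\big)\,\be_{i_k}\otimes\be_{j_k}.
\]
All the matrices $\be_{i_k}\otimes\be_{j_k}$ have the same symmetric part, so the sum for $\E\bu$ telescopes:
\[
\E\bu=\big(2^m\chi_{E_m}-\chi_{E_0}\big)\,\tfrac12(\be_1\otimes\be_2+\be_2\otimes\be_1)\qquad\text{outside }Z.
\]
Thus $|\E\bu|\le1$ outside $E_m\cup Z$, which proves (a).

The set $F_k=E_{k-1}\setminus(E_k\cup Z)$ has measure at least $2^{-k}-2^{-m-1}\ge2^{-k-1}$. On $F_k$, the $(i_k,j_k)$ entry of $\nabla\bu$ is the finite sum $-2^{k-1}+2^{k-3}+2^{k-5}+\cdots$, which is at most $-2^k/3$. This proves (b).
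\end{proof}

\begin{proof}[Proof of Theorem \ref{necessity}]
We may assume that $\ball=\{|x|<n\ell\}$ for some $\ell>0$. Put $M=\ell^{-n}$. We claim that
\begin{equation}\label{testmod}
\int_{\rn}B(|\nabla\bu|)\,dx\le M+\int_{\rn}A(C|\E\bu|)\,dx
\end{equation}
for every Lipschitz field $\bu$ with compact support in $\{|x|<n\}$. If the right-hand side is finite, call it $r^{-n}$. Then $r\le\ell$, so $\bu_r(x)=r\bu(x/r)$ is supported in $\ball$, and $\int A(C|\E\bu_r|)\,dx\le1$. By \eqref{test}, $\int B(|\nabla\bu_r|)\,dx\le1$, which is \eqref{testmod}.

\smallskip
\emph{Part 1: condition \eqref{balB}.} Fix $t>1$ and a bounded measurable function $h\ge0$ vanishing outside $(1/t,1)$. Let $\omega_n$ be the volume of the unit ball, let $\mathbf Q$ be a skew-symmetric matrix with $|\mathbf Q|=1$, and put $a=nC$. Consider
\[
\bu(x)=\rho(x)\,\mathbf Qx,\qquad\rho(x)=\frac1a\int_{\omega_n|x|^n}^\infty h(\tau)\,\frac{d\tau}\tau .
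\]
This field is Lipschitz and vanishes outside the ball of volume one centred at $0$. Its symmetric gradient is the symmetric part of $\mathbf Qx\otimes\nabla\rho$, so $C|\E\bu(x)|\le h(\omega_n|x|^n)$. On the concentric ball of volume $1/t$ we have $|\nabla\bu|=H/a$, where $H=\int_{1/t}^1h(\tau)\frac{d\tau}\tau$. Young's inequality and \eqref{testmod} give
\[
H\le\frac{\wB(at)}t+\frac{B(H/a)}t\le\frac{\wB(at)}t+M+\int_{1/t}^1A(h)\,d\tau .
\]
Take the supremum over $h$, using \eqref{dual} for $\wA$ and $v(\tau)=1/\tau$. We obtain
\begin{equation}\label{part1}
\int_1^t\frac{\wA(s)}{s^2}\,ds=\int_{1/t}^1\wA(1/\tau)\,d\tau\le M+\frac{\wB(nCt)}t .
\end{equation}

\smallskip
\emph{Part 2: condition \eqref{balA}.} Given $t\ge1$, choose $m$ with $2^{m-1}\le t<2^m$, and let $\bu$ be the field of Lemma \ref{field}. Inequality \eqref{testmod} for $3\bu$, together with \eqref{convex}, gives
\[
\sum_{k=1}^m2^{-k-1}B(2^k)\le M+A(3C)+2^{1-m}A(3C2^m)\le M+3\cdot2^{-m}A(3C2^m).
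\]
Since $\int_{2^{k-1}}^{2^k}B(s)s^{-2}\,ds\le2^{-k}B(2^k)$, it follows that
\begin{equation}\label{part2}
\int_1^t\frac{B(s)}{s^2}\,ds\le2M+\frac{6A(6Ct)}t\le2M+\frac{A(36Ct)}t .
\end{equation}

It remains to absorb $M$. Choose $b$ with $A(b)\ge2M$ and $\wB(b)\ge M$. By \eqref{convex}, $2Mt\le A(bt)$ and $Mt\le\wB(bt)$ for $t\ge1$. Thus \eqref{part1} and \eqref{part2} yield \eqref{bal} with $t_0=1$ and $c=b+\max\{36,n\}C$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(iii) is Theorem \ref{suff}.

(iii)$\Rightarrow$(ii). If $\|\ED\bu\|_{L^A(\Omega)}\le1/C$, then $\int_\Omega B(|\nabla\bu-\nabla\bw|)\,dx\le C_1+2$ for some $\bw\in\Sigma$. By \eqref{convex}, $\|\nabla\bu-\nabla\bw\|_{L^B(\Omega)}\le C_1+2$. Homogeneity gives (ii).

(ii)$\Rightarrow$(i). Fix disjoint balls $\ball,\ball'\subset\Omega$, and let $\bu$ be Lipschitz with compact support in $\ball$. Since $\Sigma$ is a finite-dimensional space of polynomials, every $\bw\in\Sigma$ satisfies
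\[
\|\nabla\bw\|_{L^B(\Omega)}\le C'\|\nabla\bw\|_{L^B(\ball')}\le C'\|\nabla\bu-\nabla\bw\|_{L^B(\Omega)},
\]
with $C'$ independent of $\bu$ and $\bw$. Hence $\|\nabla\bu\|_{L^B(\Omega)}\le(1+C')C\|\ED\bu\|_{L^A(\Omega)}$. As $|\ED\bu|\le|\E\bu|$, Theorem \ref{necessity} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}]
(i)$\Rightarrow$(iii). Fix a ball $\Omega'\supset\overline\Omega$ and a ball $\ball\subset\Omega'\setminus\overline\Omega$. The zero extension of $\bu\in E^{D,A}_0(\Omega)$ belongs to $E^{D,A}(\Omega')$ and vanishes in $\ball$. By Theorem \ref{suff} it belongs to $W^{1,B}(\Omega')$, so that $\bu\in W^{1,B}_0(\Omega)$, and it satisfies \eqref{modular} on $\Omega'$ with $\bw=0$. A weak gradient vanishes a.e.\ on the zero set of the function. Both integrals therefore reduce to integrals over $\Omega$.

(iii)$\Rightarrow$(ii) is proved as above, with $\bw=0$. (ii)$\Rightarrow$(i) follows from Theorem \ref{necessity} and $|\ED\bu|\le|\E\bu|$.
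\end{proof}

\begin{proof}[Proof of Remark \ref{zero}]
If $t_0=0$, the constant $C_1$ of Theorem \ref{suff} is zero. Conversely, suppose that Theorem \ref{main0}(iii) holds with $C_1=0$. By translation and scaling, \eqref{testmod} holds with $M=0$. For any $\lambda>0$ it then also holds, with $M=0$ and the same $C$, for the pairs $(A(\lambda\,\cdot),B(\lambda\,\cdot))$ and $(A/\lambda,B/\lambda)$. Inequality \eqref{part2} for the first pair and inequality \eqref{part1} for the second give \eqref{bal} with $t_0=\lambda$ and $c=\max\{36,n\}C$. Let $\lambda\to0$.
\end{proof}

\end{document}
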